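\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\ol}{\overline}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Iterated order closures and option spanning]{Iterated order closures of sublattices and option spanning}
\author{Claude}
\date{Autonomous unpublished manuscript}

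\begin{abstract}
The smallest order closed sublattice containing a given sublattice of a Banach lattice $X$ is reached by taking order closures repeatedly, possibly transfinitely often. We determine how many repetitions are needed when $X$ is separable and either has a Fatou norm or contains $C[0,1]$, and when $X$ is the order completion of any separable Banach lattice. For infinite dimensional $X$, the least ordinal that works for all sublattices is $1$, $2$ or $\omega_1$. It is $1$ exactly when the order continuous part of $X$ has finite codimension, and $\omega_1$ exactly when the order continuous dual fails to separate points. Every countable successor ordinal is the exact number of steps for a sublattice of $C[0,1]$, and for the option space of a continuous asset on the Cantor set. In an arbitrary order complete vector lattice with separating order continuous dual, three steps suffice, and two may not.
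\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivations}
The portfolios of call and put options written on an asset $f\ge0$ form its \emph{option space}
\[
O_f=\Span\big\{(f-k\one)^+,(k\one-f)^+:k\in\R\big\}.
\]
On a finite state space, $O_f$ contains every claim that depends only on $f$ (Ross \cite{R}). In general, $O_f$ is the sublattice generated by $f$ and $\one$ (Brown and Ross \cite{BR}), and other claims can be reached only through limits. Gao and Leung \cite{GL} observed that the known spanning theorems all describe the smallest order closed sublattice containing $O_f$. They went on to ask how this object can be obtained from an arbitrary sublattice $Y$ of a vector lattice $X$.

The difficulty is that the \emph{order closure} $\ol Y^o$, the set of order limits of nets in $Y$, may itself have new order limits. (For this reason it is also called the order adherence.) We therefore put
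\[
Y^{(0)}=Y,\qquad Y^{(\beta+1)}=\ol{Y^{(\beta)}}^{\,o},\qquad
Y^{(\gamma)}=\bigcup_{\beta<\gamma}Y^{(\beta)}\ \text{ for limit }\gamma .
\]
The \emph{rank} $\rk(Y)$ is the least $\beta$ for which $Y^{(\beta)}$ is order closed. The corresponding term, written $Y^{(\infty)}$, is the smallest order closed sublattice containing $Y$. The problem is to compute
\[
\ord(X)=\sup\{\rk(Y):Y\text{ is a sublattice of }X\}.
\]

Two results in this direction were proved in \cite{GL}. If $X$ is a Banach lattice with the countable sup property whose order continuous dual $X_n^\sim$ separates points, then the uo-closure of every sublattice is order closed, and $\ord(X)\le2$ (\cite[Theorem~2.2]{GL}). If $X$ is a $\sigma$-order complete Banach lattice, then $\ord(X)\le1$ iff $X$ is order continuous (\cite[Theorem~2.7]{GL}). Whether the uo-closure of a sublattice is always order closed was left open (\cite[Problem~2.5]{GL}). Recently, Avil\'es, Taylor and Tradacete \cite{ATT} showed that it is not, and that no single ordinal bounds all ranks. Their examples come from the large Boolean algebras of Gaifman, Hales and Solovay, and the proof is a cardinality argument, which does not apply to spaces such as $C[0,1]$. They also constructed solid sets that need a prescribed number of steps.

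We compute $\ord(X)$ for large classes of spaces, and find that nothing lies between two steps and uncountably many. Let $X$ be an infinite dimensional separable Banach lattice that admits a Fatou norm or contains a subspace isomorphic to $C[0,1]$, and let $X^a$ be its order continuous part. Our main result (Theorem~\ref{main}) is that
\[
\ord(X)=
\begin{cases}
1&\text{if }\dim X/X^a<\infty,\\
2&\text{if }\dim X/X^a=\infty\text{ and }X_n^\sim\text{ separates points},\\
\omega_1&\text{if }X_n^\sim\text{ does not separate points}.
\end{cases}\tag{$*$}
\]
For these spaces, then, the separation hypothesis of \cite{GL} is necessary for the existence of \emph{any} countable bound on the number of steps.

Section~\ref{results} begins with the case of one step, where we dispense with $\sigma$-order completeness (Theorem~\ref{one}). We then find all ranks of sublattices of $C[0,1]$, and show that the nonzero ones are also attained by option spaces on the Cantor set (Theorem~\ref{interval}). The same construction leads to $(*)$. In Section~\ref{complete}, we prove $(*)$ for the order completion of every infinite dimensional separable Banach lattice (Theorem~\ref{completion}). Finally, we show that $\ord(X)\le3$ whenever $X$ is order complete and $X_n^\sim$ separates points, and that the value $3$ occurs (Theorem~\ref{three} and Example~\ref{ex}).

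\subsection{Notation and Facts}
For the general theory of vector and Banach lattices see \cite{AB,MN}. A net $(x_i)$ \emph{order converges} to $x$ if there is a net $a_\gamma\downarrow0$ such that, for each $\gamma$, $\abs{x_i-x}\le a_\gamma$ for all large $i$. It \emph{uo-converges} to $x$ if $\abs{x_i-x}\wedge y\xrightarrow{o}0$ for every $y\ge0$. A lattice norm is \emph{Fatou} if $0\le x_i\uparrow x$ implies $\norm{x_i}\uparrow\norm x$. A sublattice is \emph{regular} if its inclusion map is order continuous. The closed ideal $X^a$ consists of those $x$ for which all disjoint sequences in $[0,\abs x]$ are norm null.

In a Banach lattice, $\sum\norm{x_n-x}<\infty$ implies $x_n\xrightarrow{o}x$, so the norm closure of a set lies in its order closure. A separable Banach lattice and its order completion carry strictly positive functionals. Hence they have the \emph{countable sup property}: a set with a supremum has a countable subset with that supremum.

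For $u>0$ in a Banach lattice $X$, we identify the principal ideal $X_u$ with a space $C(K)$, $K$ compact Hausdorff, so that $u=\one$. We use the following criterion of Bilokopytov and Troitsky \cite{BT}. A bounded net $(x_i)$ in $C(K)$ order converges to $x\in C(K)$ iff
\begin{itemize}
\item[$(\diamond)$] for every $\eps>0$, every nonempty open set has a nonempty open subset $V$ such that $\sup_V\abs{x_i-x}\le\eps$ for all large $i$.
\end{itemize}
Measures on $K$ are finite Radon measures.

\begin{lemma}\label{basic}
Let $Y$ be a sublattice of a Banach lattice $X$.
\begin{enumerate}
\item If $0<u\in Y\subset X_u$, then the rank of $Y$ in $X$ is at least its rank in $X_u$.
\item If $X$ has the countable sup property, then $\rk(Y)\le\omega_1$.
\item If $X$ is separable, then $\rk(Y)$ is $0$ or a countable successor ordinal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For nets that are order bounded in $X_u$, order convergence in $X_u$ and in $X$ agree (\cite[Corollary~2.12]{GTX}). If $x_i\xrightarrow{o}x$ in $X$ and $\abs x\le nu$, then $(x_i\wedge nu)\vee(-nu)\xrightarrow{o}x$. By induction, $Y^{(\beta)}\cap X_u$ is the $\beta$th order closure of $Y$ in $X_u$.

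(2) A net $a_\gamma\downarrow0$ contains a sequence decreasing to $0$. So every point of $\ol A^o$ is in the order closure of a countable subset of $A$, and $Y^{(\omega_1)}$ is order closed.

(3) A countable dense subset of $Y^{(\omega_1)}$ lies in some $Y^{(\beta)}$ with $\beta<\omega_1$, and then $\rk(Y)\le\beta+1$. If $\gamma=\rk(Y)$ were a limit ordinal, the Banach space $Y^{(\gamma)}$ would be the union of the countably many proper closed subspaces $\ol{Y^{(\beta)}}\subset Y^{(\beta+1)}$, $\beta<\gamma$. This contradicts Baire's Theorem.
\end{proof}

\section{Main Results}\label{results}

We first decide when one order closure is enough.

\begin{theorem}\label{one}
Let $X$ be a Banach lattice. If $\ord(X)\le1$, then $\dim X/X^a<\infty$. The converse holds if $X$ has the countable sup property.
\end{theorem}

\begin{proof}
Suppose that $\dim X/X^a=\infty$. Choose $z_m\in X_+$, $\norm{z_m}\le2^{-m}$, whose images in $X/X^a$ are nonzero and disjoint. The vectors $(z_m-\sum_{k\ne m}z_k)^+$ are disjoint and have the same images. Split them into two sequences $(v_m)$ and $(w_m)$. Since $w_m\notin X^a$, we may rescale so that $\norm{v_m}\le2^{-m}$ and $[0,w_m]$ contains a disjoint sequence $(z_{mn})_n$ with $\norm{z_{mn}}\ge m$. The ideal
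\[
J_m=\{x\in X_{w_m}:\abs x\wedge z_{mn}=0\text{ for all large }n\}
\]
is order dense in $X_{w_m}$. The subspaces $J_m+\R(v_m+w_m)$ are mutually disjoint sublattices, so their span $Y$ is a sublattice. Since $J_m\cap[0,w_m]\uparrow w_m$, we have $w_m,v_m\in Y^{(1)}$. Hence $v=\sum v_m\in Y^{(2)}$.

For $y\in Y$, let $\lambda_m(y)$ be the coefficient of $v_m+w_m$. Then $\abs y\ge\abs{\lambda_m(y)}z_{mn}$ for large $n$, so $\norm y\ge m\abs{\lambda_m(y)}$. Also $\abs{y-v}\ge\abs{\lambda_m(y)-1}v_m$. If $Y\ni y_i\xrightarrow{o}v$, then $\lambda_m(y_i)\to1$ for every $m$, so no tail of $(y_i)$ is norm bounded. This is impossible. Thus $v\notin Y^{(1)}$, and $\ord(X)\ge2$.

Conversely, suppose that $\dim X/X^a<\infty$ and that $X$ has the countable sup property. Let $Y$ be a sublattice, and let $Z$ be the norm closure of $Y\cap X^a$. Decreasing nets in $Z_+$ converge in norm, so $Z$ is regular in $X$. By \cite[Theorem~2.13]{GL}, $W=\ol Z^o$ is order closed, and each $w\in W_+$ is the supremum of an increasing net in $Z$. We may take this net to be a sequence $(z_n)$. If $y_n\in Y$ and $\norm{y_n-z_n}\le2^{-n}$, then $y_n\xrightarrow{o}w$. Hence $W\subset\ol Y^o$.

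Since $Y\cap X^a$ has finite codimension in $Y$, there is a finite dimensional subspace $F\subset Y$ with $Y\subset W\oplus F\subset\ol Y^o$. It remains to see that $W\oplus F$ is order closed. Let $w_i+f_i\xrightarrow{o}x$, where $w_i\in W$ and $f_i\in F$. As $W$ is norm closed, a tail of $(f_i)$ is bounded. A subnet converges to some $f\in F$ in norm, and hence in order, because $\dim F<\infty$. Thus $x-f\in\ol W^o=W$.
\end{proof}

We now build sublattices of large rank. Fix a countable ordinal $\alpha$. Let $B$ be the tree of all finite sequences
\[
b=\big((\beta_1,n_1),\dots,(\beta_k,n_k)\big),\qquad \alpha>\beta_1>\dots>\beta_k,\quad n_i\in\N,
\]
including the empty sequence $\varnothing$. Put $\rho(b)=\beta_k$ and $\rho(\varnothing)=\alpha$. Let $B_a$ be the set of all $b$ that extend or equal $a$. The children of $a$ are divided into the sets
\[
S_{a,\beta}=\{a^\frown(\beta,n):n\in\N\},\qquad\beta<\rho(a).
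\]
A \emph{labelling} is a bounded injection $\kappa:B\to\R$. Given a labelling, we equip $B$ with the weakest topology that makes $\kappa$ and all the functions $\one_{B_a}$ continuous. Note that if $b_k$ are distinct children of $a$ and $\kappa(b_k)\to\kappa(a)$, then $b_k\to a$.

In the next lemma, the members of $Y$ must take the same value on an open set $U_b$ and on a nowhere dense set $N_b$. Order limits can remove such a constraint, but continuity keeps it in force until the constraints at the children of $b$ have been removed. If $x$ is constant on $U$, we write $x(U)$ for its value there.

\begin{lemma}\label{core}
Let $\kappa$ be a labelling, let $P$ and $U_b$, $b\in B$, be nonempty open subsets of a compact Hausdorff space $K$, and let $f\in C(K)$ be equal to $\kappa(b)$ on each $U_b$. Put $N_b=\{p\in P:f(p)=\kappa(b)\}$. Assume the following.
\begin{enumerate}
\item Each $N_b$ is nowhere dense, $N_\varnothing$ is nonempty, and $\bigcup_{b\in S_{a,\beta}}N_b$ is dense in $P$ whenever $\beta<\rho(a)$.
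\item For each $a\in B$ there is $e_a\in C(K)$ that equals $0$ on $P$ and $\one_{B_a}(b)$ on each $U_b$.
\item If $x\in C(K)$ is constant on each $U_b$, then $b\mapsto x(U_b)$ is continuous.
\end{enumerate}
Let $G=P\cup\bigcup_bU_b$ and
\[
Y=\{x\in C(K):x=\varphi\circ f\text{ on }G\text{ for some }\varphi\in C(\R)\}.
\]
Then $\rk(Y)\ge\alpha+1$, with equality if $f$ is one-to-one on $\ol P$.
\end{lemma}

\begin{proof}
Let $E_\beta$ be the set of all $x\in C(K)$ that are constant on every $U_b$, and constant on $U_b\cup N_b$ whenever $\rho(b)\ge\beta$. These sets increase with $\beta$, and $Y\subset E_0$.

\underline{Claim 1}. $\ol{E_\beta}^{\,o}\subset E_{\beta+1}$. Consequently, $Y^{(\beta)}\subset E_\beta$ for all $\beta$.

Let $E_\beta\ni x_i\xrightarrow{o}x$. Applying $(\diamond)$ to small neighborhoods of a point $p\in U_b$, we get $x_i(U_b)\to x(p)$. So $x$ is constant on $U_b$, and $x_i(U_b)\to x(U_b)$. Now let $\rho(a)>\beta$ and $p\in N_a$. For each $k$, choose a nonempty open set $V_k\subset P$ on which
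\[
\abs{x-x(p)}<\tfrac1k,\qquad\abs{f-\kappa(a)}<\tfrac1k,\qquad\abs{x_i-x}\le\tfrac1k\ \text{ for all large }i.
\]
By (1), $V_k$ meets $N_b$ for infinitely many $b\in S_{a,\beta}$. Pick distinct $b_k\in S_{a,\beta}$ and points $q_k\in V_k\cap N_{b_k}$. Since $\rho(b_k)=\beta$, we have $x_i(q_k)=x_i(U_{b_k})$, which tends to $x(U_{b_k})$. Hence $\abs{x(U_{b_k})-x(p)}\le2/k$. Moreover, $\kappa(b_k)=f(q_k)\to\kappa(a)$, so $b_k\to a$. By (3), $x(U_a)=x(p)$. This proves the claim.

\underline{Claim 2}. Let $E\supset Y$ be a sublattice and $x\in C(K)$. If a sequence $(x_k)$ in $E$ is uniformly bounded on $G$ and converges to $x$ at all points of $G$ outside a meager set, then $x\in\ol E^o$.

Since $\one\in E$, we may truncate and assume that $(x_k)$ is bounded in $C(K)$. Let $h$ run through the downward directed set of continuous functions $K\to[0,1]$ that equal $1$ on $G$. The function $x_{k,h}=x+h(x_k-x)$ agrees with $x_k$ on $G$, so it lies in $x_k+Y\subset E$. We check $(\diamond)$ for the net $(x_{k,h})$. By Baire's Theorem, an open set that meets $G$ has a nonempty open subset on which $\abs{x_k-x}\le\eps$ for all $k$ beyond some $k_0$. A nonempty open set that misses $G$ has a nonempty open subset on which some $h$ vanishes. This proves the claim.

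\underline{Claim 3}. $e_a\in Y^{(\rho(a)+1)}$ for every $a\in B$.

By induction, $e_b\in Y^{(\rho(a))}$ for each child $b$ of $a$. Let $F_k$ be finite sets increasing to the (possibly empty) set of children of $a$, and put
\[
x_k=\big(\one-k\abs{f-\kappa(a)\one}\big)^+\vee\bigvee_{b\in F_k}e_b\in Y^{(\rho(a))}.
\]
As $\kappa$ is injective, $x_k\to e_a$ pointwise on $G\setminus N_a$. So Claim~2 applies.

Since $N_\varnothing$ is nonempty, $e_\varnothing\notin E_\alpha$. Thus $e_\varnothing\in Y^{(\alpha+1)}\setminus Y^{(\alpha)}$, and $\rk(Y)\ge\alpha+1$.

Suppose that $f$ is one-to-one on $\ol P$. The set $E_{\alpha+1}=E_{\alpha+2}$ is order closed by Claim~1, so it suffices to show that each $x\in E_{\alpha+1}$ lies in $Y^{(\alpha+1)}$. Subtracting a function $\varphi\circ f$ and then a multiple of $e_\varnothing$, we may assume that $x=0$ on $P\cup U_\varnothing$. Let $T_k\uparrow B$ be finite sets closed under initial segments, and write $a^-$ for the parent of $a$. Put
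\[
x_k=\sum_{a\in T_k,\ a\ne\varnothing}\big(x(U_a)-x(U_{a^-})\big)e_a\in Y^{(\alpha)}.
\]
Then $x_k=0$ on $P$, and $x_k(U_b)=x(U_c)$, where $c$ is the longest initial segment of $b$ in $T_k$. By Claim~2, $x\in Y^{(\alpha+1)}$.
\end{proof}

The sets $U_b$ will be pulled back from the real line.

\begin{lemma}\label{line}
Let $\kappa$ be a labelling, and let $C$ be a Cantor set in a bounded open interval $I$. There are points $t_b\in C$, open sets $O_b\subset I$, and functions $s,\chi_a\in C(\R)$ vanishing outside $I$, such that $b\mapsto t_b$ is continuous, $t_b\in\ol{O_b\cap C}$, and
\[
s=\kappa(b),\quad\chi_a=\one_{B_a}(b)\quad\text{on }O_b\qquad(a,b\in B).
\]
\end{lemma}

\begin{proof}
Let $Q$ be a countable dense subset of $\R\setminus\kappa(B)$. Consider the following countably many subsets of $B\times(\N\cup\{\infty\})$: the sets $\{(b,n):b\in B_a\}$ for $a\in B$, the sets $\{(b,n):\kappa(b)<q\}$ for $q\in Q$, and the singletons $\{(b,n)\}$ for $n<\infty$. Their indicator functions define an injection $(b,n)\mapsto t_{b,n}$ into $\{0,1\}^\N$, which we identify with $C$. Let $A$ be the closure of its range, and put $t_b=t_{b,\infty}$. Then $b\mapsto t_b$ is continuous, $t_{b,n}\to t_b$ as $n\to\infty$, and $t_{b,n}$ is isolated in $A$ for $n<\infty$. The maps $t_{b,n}\mapsto\kappa(b)$ and $t_{b,n}\mapsto\one_{B_a}(b)$ are uniformly continuous, so they extend continuously to $A$.

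For $n<\infty$, let $I_{b,n}$ be the open interval centered at $t_{b,n}$ whose radius is a third of the distance from $t_{b,n}$ to $(A\setminus\{t_{b,n}\})\cup(\R\setminus I)$. These intervals have disjoint closures, and their radii tend to $0$. The set $A\cup\bigcup\ol{I_{b,n}}\subset I$ is compact, and collapsing each $\ol{I_{b,n}}$ to its center is a continuous retraction of it onto $A$. Compose the maps above with this retraction, extend by Tietze's Theorem, and put $O_b=\bigcup_{n<\infty}I_{b,n}$.
\end{proof}

\begin{proposition}\label{criterion}
Let $P$ be a nonempty open subset of a compact Hausdorff space $K$, and let $\pi,g\in C(K)$. Assume the following.
\begin{enumerate}
\item[(A)] There are disjoint countable sets $D_j\subset\R$, $j\in\N$, such that each $P\cap\pi^{-1}(D_j)$ is dense in $P$.
\item[(B)] There are a bounded open interval $I$ with $\ol I\cap g(\ol P)=\emptyset$, a Cantor set $C\subset I$, and a $w^*$-continuous family $(\psi_t)_{t\in C}$ of probability measures on $K$ with $\psi_t(g^{-1}(t))=1$.
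\end{enumerate}
Then, for each $\alpha<\omega_1$, $C(K)$ has a sublattice $Y\ni\one$ with $\rk(Y)\ge\alpha+1$. If $\pi$ is one-to-one on $\ol P$, we may take $\rk(Y)=\alpha+1$.
\end{proposition}

\begin{proof}
We may assume that $D_j\subset\pi(P)$. If $\pi$ were constant on a nonempty open subset of $P$, its value would lie in every $D_j$. So the level sets of $\pi$ in $P$ are nowhere dense, and each $D_j$ is infinite. The countably many sets $S_{a,\beta}$ partition $B\setminus\{\varnothing\}$. Hence there is a labelling $\kappa$ with $\kappa(\varnothing)\in D_1$ that maps each $S_{a,\beta}$ onto some $D_j$, $j\ge2$.

Apply Lemma~\ref{line}. Take $\chi\in C(\R)$ equal to $1$ on $g(\ol P)$ and to $0$ on $\ol I$, and put
\[
U_b=g^{-1}(O_b),\qquad e_a=\chi_a\circ g,\qquad f=(\chi\circ g)\,\pi+s\circ g .
\]
Since $C\subset g(K)$, each $U_b$ is nonempty. We have $f=\pi$ on $\ol P$ and $f=\kappa(b)$ on $U_b$, and conditions (1) and (2) of Lemma~\ref{core} hold. If $x$ is constant on $U_b$, then $x(U_b)=\psi_t(x)$ for all $t\in O_b\cap C$, and therefore also for $t=t_b$. This gives (3).
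\end{proof}

\begin{theorem}\label{interval}
\begin{enumerate}
\item The ranks of the sublattices of $C[0,1]$ are exactly $0$ and the countable successor ordinals.
\item Let $\Delta$ be the Cantor set. For each $\alpha<\omega_1$ there is $f\in C(\Delta)_+$ such that $\rk(O_f)=\alpha+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply Proposition~\ref{criterion} with $P=[0,\frac13)$, $I=(\frac12,1)$, $\pi(t)=g(t)=t$ and $\psi_t=\delta_t$. Lemma~\ref{basic}(3) excludes all other nonzero values.

(2) Take Cantor sets $P\subset[0,\frac13]$ and $C\subset I=(\frac12,1)$, and a labelling $\kappa:B\to P$ under which each $S_{a,\beta}$ has dense image. Apply Lemma~\ref{line}, and put $U_b=O_b\cap C$ and $K=P\cup\ol{\bigcup U_b}$. Then $K$ is a Cantor set. Let $f(t)=t$ on $P$ and $f=s$ on $K\setminus P$. Since $t_b\in\ol{U_b}$, Lemma~\ref{core} applies. Here $G$ is dense in $K$, so $f\ge0$, and $Y=\{\varphi\circ f:\varphi\in C(\R)\}$ has rank $\alpha+1$.

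The space $O_f$ is uniformly dense in $Y$. If $Y\ni y_i\xrightarrow{o}x$, and $z_{i,n}\in O_f$ satisfy $\abs{z_{i,n}-y_i}\le\frac1n\one$, then $z_{i,n}\xrightarrow{o}x$. So $O_f^{(\beta)}=Y^{(\beta)}$ for all $\beta\ge1$, and the result follows.
\end{proof}

By contrast, an option space in an Orlicz space over a probability space always has rank at most $1$ (\cite[Corollary~2.10]{GL}).

Our next task is to find the structures (A) and (B) in an abstract Banach lattice. In the following three lemmas, $X$ is a separable Banach lattice whose points are not separated by $X_n^\sim$. Fix a quasi-interior point $u$, so that $X_u=C(K)$ is dense in $X$. Restriction to $X_u$ identifies $X^*$ with an ideal of measures on $K$. Fix a strictly positive $\mu\in X^*$; as a measure, it has full support. Choose $0<x_0\in X_u$ annihilated by $X_n^\sim$, and put $P_0=\{x_0>0\}\subset K$.

\begin{lemma}\label{singular}
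For each $\psi\in X^*_+$, the restriction of $\psi$ to $P_0$ is carried by a countable union of compact nowhere dense subsets of $P_0$.
\end{lemma}

\begin{proof}
Let $M$ be a meager $F_\sigma$-set of largest possible $\psi$-measure, and let $\psi'\in X^*_+$ be the restriction of $\psi$ to $K\setminus M$. Then $\psi'$ vanishes on closed nowhere dense sets. If $x_i\downarrow0$ in $C(K)$, the set $\bigcap_i\{x_i\ge\eps\}$ is nowhere dense, so $\psi'(\{x_i\ge\eps\})\to0$ by regularity. Thus $\psi'$ is order continuous on $X_u$. If $x\ge x_i\downarrow0$ in $X$, then
\[
\psi'(x_i)\le\psi'(x_i\wedge nu)+\norm\psi\,\norm{(x-nu)^+}
\]
for all $n$, so $\psi'\in X_n^\sim$. Hence $\psi'(x_0)=0$, that is, $\psi(P_0\setminus M)=0$. Now use inner regularity on $P_0\cap M$.
\end{proof}

Fix compact nowhere dense sets $L_1\subset L_2\subset\dots\subset P_0$ such that $\mu(P_0\setminus\bigcup L_m)=0$.

\begin{lemma}\label{A}
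There are $\pi\in C(K)$ and disjoint countable sets $D_j\subset\R$, $j\in\N$, such that each $P_0\cap\pi^{-1}(D_j)$ is dense in $P_0$.
\end{lemma}

\begin{proof}
\underline{Claim}. For each closed nowhere dense set $M\subset K$ there is a positive measure $\nu$ with nowhere dense support such that $\nu(M)=0$ and $\mu\big((M\cap P_0)\setminus\supp\nu\big)=0$.

A maximal disjoint family of nonempty cozero sets in $K\setminus M$ is countable. Enlarging $M$, we may therefore assume that $M=\{h=0\}$ for some $h\in C(K)_+$. Call a positive measure $\nu$ \emph{admissible} if $\nu(M)=0$ and $\supp\nu$ is nowhere dense. Put
\[
J=\big\{\psi\in X^*:\abs\psi\big((M\cap P_0)\setminus\supp\nu\big)=0\text{ for some admissible }\nu\big\}.
\]
This is an ideal of $X^*$. It contains the strictly positive functional $h\mu$, so it is $w^*$-dense. We show that it is $w^*$-sequentially closed. As $X$ is separable, the Krein--\v Smulian Theorem will then give $J=X^*\ni\mu$, as required.

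Let $J\ni\psi_k\xrightarrow{w^*}\psi$. A subsequence of $(\abs{\psi_k})$ converges to a functional dominating $\abs\psi$, so we may assume that $\psi_k\ge0$. Put $w_k=(\one-kh)^+$, so that $w_k\downarrow\one_M$ pointwise. Passing to a subsequence of $(\psi_k)$, we may assume that $\psi_k(w_k)>\psi(M)-1/k$. Any $w^*$-cluster point of the measures $w_k\psi_k$ is dominated by every $w_m\psi$ and has mass at least $\psi(M)$. Hence
\[
w_k\psi_k\xrightarrow{w^*}\one_M\psi\quad\text{in }C(K)^*.
\]
Choose an admissible $\nu_k$ witnessing that $\psi_k\in J$. By Lemma~\ref{singular}, we may add to $\nu_k$ the restriction of $\psi_k$ to a suitable compact nowhere dense subset of $P_0\setminus M$, and so arrange that $\psi_k(P_0\setminus\supp\nu_k)<1/k$. Let $\nu=\sum c_kw_k\nu_k$, with $c_k>0$ chosen so that $\nu$ is finite. The set $M\cup\bigcup_k\supp(w_k\nu_k)$ is meager. It is also closed, because $\supp w_k\subset\{h\le1/k\}$. So it is nowhere dense, and $\nu$ is admissible. The open set $O=P_0\setminus\supp\nu$ misses $\supp\nu_k\cap\{w_k>0\}$, whence $(w_k\psi_k)(O)<1/k$. It follows that $\psi(M\cap O)=0$, that is, $\psi\in J$. This proves the claim.

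Enumerate the pairs $(j,m)\in\N^2$, and choose measures $\nu_{jm}$ one after another, applying the claim to the union of $L_m$ and the supports of the measures already chosen. The $\nu_{jm}$ are mutually singular, and $\mu(L_m\setminus\supp\nu_{jm})=0$. Let $\mu_j=\sum_mc_{jm}\nu_{jm}$, with $c_{jm}>0$ so small that $\theta=\sum_j\mu_j$ is finite. If $W\subset P_0$ is nonempty and open, then $\mu(W\cap L_m)>0$ for some $m$. So $W$ meets $\supp\nu_{jm}$, and $\mu_j(W)>0$, for every $j$.

Let $D_j$ be disjoint countable dense subsets of $\R$. It now suffices to find $\pi\in C(K)$ that takes values in $D_j$ $\mu_j$-almost everywhere, for each $j$. Let $H_j$ be disjoint Borel sets carrying the measures $\mu_j$. Start with $\pi_0=0$ and $F_0=\emptyset$. Given $\pi_n\in C(K)$ and a compact set $F_n$, choose finitely many disjoint compact subsets of $K\setminus F_n$, each inside a single $H_j$, on each of which $\pi_n$ oscillates by less than $2^{-n-1}$. By regularity, we can do this so that their union $F_{n+1}$ with $F_n$ satisfies $\theta(K\setminus F_{n+1})<2^{-n}$. By Tietze's Theorem there is $\pi_{n+1}\in C(K)$, with $\norm{\pi_{n+1}-\pi_n}_\infty\le2^{-n}$, that equals $\pi_n$ on $F_n$ and takes a constant value in the corresponding $D_j$ on each new set. The uniform limit $\pi$ maps $F_n\cap H_j$ into $D_j$ for all $n$ and $j$.
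\end{proof}

\begin{lemma}\label{B}
Suppose that $X$ admits a Fatou lattice norm, or that there is an isomorphic lattice embedding $T:C[0,1]\to X$ with $T\one\le u$. Then there are $g\in C(K)$, a Cantor set $C\subset\R$, and a $w^*$-continuous family $(\psi_t)_{t\in C}$ of probability measures on $K$ with $\psi_t(g^{-1}(t))=1$.
\end{lemma}

\begin{proof}
We first find $g\in C(K)$ such that, for uncountably many $t$, some member of $X^*_+$ gives positive mass to $g^{-1}(t)$.

Let $\norm\cdot'$ be a Fatou lattice norm. Like every lattice norm on a Banach lattice, it is continuous. So the positive part $\mathcal Q$ of its dual ball is a $w^*$-compact subset of $X^*$. For open $U\subset K$, put
\[
c(U)=\sup_{\psi\in\mathcal Q}\psi(U)=\sup\{\norm x':x\in C(K),\ 0\le x\le\one_U\}.
\]
If $N$ is closed and nowhere dense, the functions vanishing on $N$ form an order dense ideal of $C(K)$. Thus $c(U\setminus N)=c(U)$ by the Fatou property. Fix $0<\delta<c(P_0)$, and let $U\subset P_0$ be open with $c(U)>\delta$. By Lemma~\ref{singular}, $\psi(N)>\delta$ for some $\psi\in\mathcal Q$ and some compact nowhere dense $N\subset U$. Then $\psi'(N')>\delta$ for some $\psi'\in\mathcal Q$ and some compact $N'\subset U\setminus N$. So there are open sets $U_0,U_1$, with disjoint closures inside $U$, such that $c(U_0),c(U_1)>\delta$.

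Iterating, we get a dyadic tree of open sets. By Tietze's Theorem, some $g\in C(K)$ takes the value $t\in\Delta\subset\R$ on the intersection of the closures along the branch coded by $t$. For each set on this branch, choose a member of $\mathcal Q$ that gives it mass greater than $\delta$. Any $w^*$-cluster point of these measures gives $g^{-1}(t)$ mass at least $\delta$.

In the second case, let $w=T\one$, and let $v$ be the image under $T$ of the identity function. Each $\delta_t\circ T^{-1}$ extends to some $\phi_t\in X^*_+$, and $\phi_t(w)=1$, $\phi_t(\abs{v-tw})=0$. Hence there is $n$ such that $\phi_t(\{w\ge1/n,\ v=tw\})>0$ for uncountably many $t$. Take $g=v/(w\vee\frac1n\one)$.

In either case, the sets
\[
\Gamma_n=\{(t,\psi)\in g(K)\times X^*_+:\norm\psi\le n,\ \psi(\one)=1,\ \psi(\abs{g-t\one})=0\}
\]
are compact and metrizable, where $X^*$ has the $w^*$-topology. Restricting our measures to the level sets of $g$ and normalizing, we see that some $\Gamma_n$ has uncountable projection on $\R$. This projection map has a Borel right inverse, which is continuous on some Cantor set $C$.
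\end{proof}

\begin{theorem}\label{main}
Let $X$ be an infinite dimensional separable Banach lattice. Suppose that $X$ admits a Fatou lattice norm, not necessarily equivalent to the given norm, or that $X$ has a subspace isomorphic to $C[0,1]$. Then exactly one of the following holds.
\begin{enumerate}
\item $\dim X/X^a<\infty$, and $\ord(X)=1$.
\item $\dim X/X^a=\infty$, $X_n^\sim$ separates points, and $\ord(X)=2$.
\item $X_n^\sim$ does not separate points, and $\ord(X)=\omega_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The span of an infinite disjoint sequence of nonzero positive vectors is a sublattice that is not norm closed, so $\ord(X)\ge1$. If $X_n^\sim$ separates points, then $\ord(X)\le2$ by \cite[Theorem~2.2]{GL}, and Theorem~\ref{one} shows that (1) or (2) holds.

Suppose that $X_n^\sim$ does not separate points. By a theorem of Avil\'es, Mart\'inez-Cervantes, Rueda Zoca and Tradacete \cite[Theorem~A]{AMRT}, a Banach lattice that contains $C[0,1]$ isomorphically as a subspace also contains it as a closed sublattice. So we can choose the quasi-interior point $u$ so that Lemma~\ref{B} applies. Let $g$ and $C$ be as in that lemma, and pick $p\in P_0$. Replacing $C$ by a smaller Cantor set, we may assume that it lies in a bounded open interval $I$ with $g(p)\notin\ol I$. Choose an open set $P$ with $p\in P\subset P_0$ and $g(\ol P)\cap\ol I=\emptyset$. Then (B) holds, and so does (A), by Lemma~\ref{A}. By Proposition~\ref{criterion} and Lemma~\ref{basic}(1), $X$ has sublattices of rank greater than any given countable ordinal. Lemma~\ref{basic}(2) gives $\ord(X)=\omega_1$.
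\end{proof}

\begin{remark}
For a sublattice $Y$ we have $\ol Y^{uo}\subset Y^{(2)}$ (\cite[Lemma~2.1]{GL}). So in case (3), no countable number of uo-closures suffices for all sublattices either.
\end{remark}

\begin{corollary}
Let $K$ be an infinite compact metrizable space, and let $K'$ be its set of nonisolated points. Then $\ord(C(K))$ is $1$ if $K'$ is finite, $2$ if $K'$ is infinite and nowhere dense, and $\omega_1$ if $K'$ has nonempty interior.
\end{corollary}

\begin{proof}
The supremum norm is Fatou, and $C(K)/C(K)^a=C(K')$. Evaluations at isolated points are order continuous, and they separate $C(K)$ if $K'$ is nowhere dense. A positive order continuous measure vanishes on closed nowhere dense sets, and in particular at each point of $K'$. Such a measure vanishes on the interior $V$ of $K'$, since a countable dense subset of $V$ is covered by an open set of arbitrarily small measure, whose complement in $V$ is nowhere dense. So $C(K)_n^\sim$ does not separate points if $V\ne\emptyset$.
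\end{proof}

The extra hypothesis in Theorem~\ref{main} was used only in Lemma~\ref{B}. We have not been able to remove it.

\begin{problem}\label{problem}
Does $(*)$ hold for every infinite dimensional separable Banach lattice?
\end{problem}

\section{Order Completeness}\label{complete}

Problem~\ref{problem} has a positive answer once we pass to the order completion. The sublattices of Section~\ref{results} rely on continuity to delay the closure process, so a different construction is needed. We adapt Miller's $\alpha$-forcing and its rank argument, which were devised to measure the length of Borel hierarchies \cite{M}.

Let $\mathcal D$ be the lattice of bounded Borel functions on the Cantor set, modulo functions that vanish outside a meager set. It is order complete, and the components of $\one$ in $\mathcal D$ form the Cohen algebra.

\begin{lemma}\label{cohen}
For $2\le\alpha<\omega_1$, there is a sublattice $Y\ni\one$ of $\mathcal D$ with $\rk(Y)\ge\alpha$.
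\end{lemma}

\begin{proof}
Take a tree $T$ of finite sequences of integers, with ordinals $\rho(t)$ attached to its nodes, as follows. The root has $\rho(\varnothing)=\alpha$. Nodes with $\rho(t)=0$ are leaves. Any other node $t$ has children $t^\frown n$, $n\in\N$, where $\rho(t^\frown n)$ is nondecreasing in $n$ and $\sup_n(\rho(t^\frown n)+1)=\rho(t)$. Let $\Omega$ be the set of all $\omega\in\{0,1\}^T$ that never take the value $1$ at both a node and one of its children. This is a Cantor set, and we realize $\mathcal D$ on it. Inequalities below hold modulo meager sets.

A \emph{condition} $p$ is the restriction of a point of $\Omega$ to a finite set, and $[p]$ is the set of its extensions in $\Omega$. It is a \emph{$\beta$-condition} if $\rho\le\beta$ on its domain. Given $p$ and $\beta$, define a $(\beta+1)$-condition $\hat p$ as follows. Keep the values of $p$ at nodes with $\rho\le\beta+1$. For each $t$ with $p(t)=1$ and $\rho(t)>\beta+1$, assign $0$ to the finitely many children of $t$ with $\rho\le\beta$. Two conditions have no common extension exactly when they disagree at a node or assign $1$ to adjacent nodes. Therefore $[p]\subset[\hat p]$, and
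\[
[q]\cap[\hat p]\ne\emptyset\ \Longrightarrow\ [q]\cap[p]\ne\emptyset\qquad\text{for every $\beta$-condition }q.\tag{$\circ$}
\]

Let $E_\beta$ consist of those $x\in\mathcal D$ such that, for every $\eps>0$, the sets $[q]$, where $q$ is a $\beta$-condition and $x$ is within $\eps$ of a constant on $[q]$, have dense union. We claim that $\ol{E_\beta}^{\,o}\subset E_{\beta+1}$. Let $E_\beta\ni x_i\xrightarrow{o}x$ and $\eps>0$. Every nonempty open set contains some $[p]$ on which $\abs{x_i-c}\le\eps$ for some constant $c$ and all $i\ge i_0$. Fix $i\ge i_0$ and $\delta>0$. Suppose that $q$ is a $\beta$-condition, that $[q]$ meets $[\hat p]$, and that $x_i$ is within $\delta$ of a constant on $[q]$. By $(\circ)$, $\abs{x_i-c}\le\eps+2\delta$ on $[q]$. These sets $[q]$ cover a dense open subset of $[\hat p]$, and $\delta$ is arbitrary, so $\abs{x_i-c}\le\eps$ on $[\hat p]$. Hence $\abs{x-c}\le\eps$ on $[\hat p]\supset[p]$. This proves the claim.

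Let $Y$ consist of the functions that depend only on the values at finitely many leaves. Then $Y\subset E_0$, so $Y^{(\beta)}\subset E_\beta$ for all $\beta$. Put $e_t(\omega)=\omega(t)$. If $t$ is not a leaf, the set of points that vanish at $t$ and at all its children is nowhere dense. So $e_t=\one-\sup_ne_{t^\frown n}$ in $\mathcal D$, and by induction $e_t\in Y^{(\infty)}$ for all $t$. On the other hand, let $\beta<\alpha$ and let $q$ be a $\beta$-condition. If $[q]$ meets $\{e_\varnothing=1\}$, then it also meets $\{e_\varnothing=0\}$. Thus $e_\varnothing\notin E_\beta$, and $\rk(Y)>\beta$.
\end{proof}

To place $\mathcal D$ inside an order completion we use a theorem of Shelah \cite{S}: \emph{a Souslin ccc forcing that adds an unbounded real adds a Cohen real}. Here Souslin means that the set of conditions, the order and the incompatibility relation are analytic. The conclusion means that the Cohen algebra embeds as a complete subalgebra into a nonzero principal ideal of the Boolean completion.

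\begin{theorem}\label{completion}
Let $X$ be an infinite dimensional separable Banach lattice, with order completion $X^\delta$. Then $\ord(X^\delta)$ is $1$ if $X$ is order continuous, $2$ if $X$ is not order continuous but $X_n^\sim$ separates points, and $\omega_1$ otherwise.
\end{theorem}

\begin{proof}
The space $X^\delta$ is a Banach lattice with the countable sup property, and it is order continuous iff $X$ is. If $X_n^\sim$ separates points of $X$, then the order continuous extensions of its members separate points of $X^\delta$. So the first two cases follow from \cite[Theorems~2.2 and~2.7]{GL}.

Suppose that $X_n^\sim$ does not separate points, and let $K$, $\mu$, $x_0$ and $L_m$ be as in Section~\ref{results}. The partial order $\mathbb P=\{x\in X:0<x\le x_0\}$ is Souslin and ccc, since incompatibility means $x\wedge y=0$. Its Boolean completion is the algebra of components of $x_0$ in $X^\delta$.

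For each $m$, the members of $\mathbb P$ that vanish on a neighborhood of $L_m$ are dense in $\mathbb P$. Choose a maximal antichain $\{x_{mn}\}_n$ among them. Each $x\in\mathbb P$ has $\mu(x)>0$, so for all large $m$ it is positive at some point of $L_m$. For such $m$, $x$ is compatible with infinitely many $x_{mn}$. Otherwise, a small bump function below $x$ at that point would be incompatible with the whole antichain. Hence the function that sends $m$ to the index $n$ for which $x_{mn}$ is in the generic filter is forced to be unbounded.

By Shelah's theorem, there is a nonzero component $v$ of $x_0$ whose algebra of components contains the Cohen algebra as a complete subalgebra. This yields a lattice embedding of $\mathcal D$ into $(X^\delta)_v$ that sends $\one$ to $v$ and preserves the suprema and infima of bounded sets. It therefore preserves the upper and lower limits of bounded nets. So subsets of $\mathcal D$ have the same order closures in $\mathcal D$ and in $(X^\delta)_v$. Now apply Lemmas~\ref{cohen} and~\ref{basic}.
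\end{proof}

We finish by dropping all countability assumptions. The next proof is in the spirit of Fremlin's up-down description of closures \cite{F}, and of Kaplan's treatment of measurable functions as order limits of continuous ones \cite{K}.

\begin{theorem}\label{three}
Let $X$ be an order complete vector lattice such that $X_n^\sim$ separates points. Then $Y^{(3)}=\ol Y^{\sigma(X,X_n^\sim)}$ for every sublattice $Y$. In particular, $\ord(X)\le3$.
\end{theorem}

\begin{proof}
By \cite[Lemma~2.1]{GL} and its proof, $Z=\ol Y^{\sigma(X,X_n^\sim)}$ is an order closed sublattice, and it is also the $\abs\sigma(X,X_n^\sim)$-closure of $Y$. It lies in the band generated by $Y$. So if $x\in Z_+$, then $x\wedge y\uparrow x$ as $y$ runs through $Y_+$. It therefore suffices to show that $x\in Y^{(2)}$ whenever $x\in Z$ and $0\le x\le y\in Y$.

Write $X_y=C(K)$, where $K$ is extremally disconnected. The uniform closure of $Y\cap X_y$ can be identified with a space $C(L)$, embedded by a continuous surjection $q:K\to L$. For a bounded Borel function $h$ on $L$, let $Th\in C(K)$ be the function that agrees with $h\circ q$ outside a meager set. Each $0\le\phi\in X_n^\sim$ is a measure on $K$ that vanishes on meager sets, so $\phi(Th)=\int h\circ q\,d\phi$.

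We claim that $Th\in Y^{(1)}$. Consider the pairs $(l,r)$ of bounded functions on $L$ with $l\le h\le r$, where $l$ is upper and $r$ is lower semicontinuous. They are directed by increasing $l$ and decreasing $r$. By the Vitali--Carath\'eodory Theorem, $\inf\phi(Tr-Tl)=0$ for each $\phi$, so $Tr-Tl\downarrow0$. By the Kat\v etov--Tong Theorem, there is a continuous function between $l$ and $r$. Approximating it uniformly, we get $z_{l,r,n}\in Y$ with $\abs{z_{l,r,n}-Th}\le Tr-Tl+\frac1ny$. This proves the claim.

Given $0\le\phi\in X_n^\sim$, choose $y_n\in Y\cap[0,y]$ with $\phi(\abs{y_n-x})<2^{-n}$, and let $h_\phi$ be their pointwise upper limit on $L$. Then $\phi(\abs{Th_\phi-x})=0$. Hence $\abs{Th_\phi-x}\le y-P_\phi y$, where $P_\phi$ is the band projection onto the carrier of $\phi$. Since $X_n^\sim$ separates points, $P_\phi y\uparrow y$ as $\phi$ increases. So $Th_\phi\xrightarrow{o}x$, and $x\in Y^{(2)}$.
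\end{proof}

The following example shows that $3$ is optimal. It also shows that separability cannot be omitted from Theorem~\ref{main}, nor the countable sup property from \cite[Theorem~2.2]{GL}. The use of growing weights comes from \cite[Lemma~2.6]{GL}. A similar pairing of pointwise and almost everywhere order was used for solid sets by Bilokopytov \cite[Section~2]{B}.

\begin{example}\label{ex}
Let $X$ be the space of all bounded sequences $z=((g_m,h_m))_m$ in $L^\infty[0,1]\oplus_\infty\ell^\infty([0,1])$. It is order complete, its norm is Fatou, and $X_n^\sim$ separates points. Let $Y$ consist of the finitely supported sequences $((f_m,mf_m))_m$ with $f_m\in C[0,1]$. Decreasing bump functions show that $Y^{(1)}$ contains the vector with $(0,\one_{\{t\}})$ in the $m$th place and zeros elsewhere. Taking suprema and differences, we get $e=((\one,0))_m\in Y^{(\infty)}$.

Suppose that $f_i\in C[0,1]$ and $(f_i,mf_i)\xrightarrow{o}(g,h)$. Then $mf_i\to h$ pointwise, and there is $a_\gamma\downarrow0$ in $L^\infty$ with $\abs{f_i-g}\le a_\gamma$ for $i\ge i_\gamma$. The pointwise supremum of the continuous functions $\abs{f_i-f_{i_\gamma}}$, $i\ge i_\gamma$, is that of a countable subfamily, so it is at most $2a_\gamma$ a.e. Hence $\abs g\le\norm h_\infty/m+3a_\gamma$ for all $\gamma$, and $\norm g_\infty\le\norm h_\infty/m$. Thus each $z\in Y^{(1)}$ satisfies $\norm{g_m}_\infty\le\norm z/m$. Since order convergent nets have bounded tails, each $z\in Y^{(2)}$ satisfies $\norm{g_m}_\infty\to0$. Therefore $e\notin Y^{(2)}$, and $\ord(X)=3$.
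\end{example}

\end{document}
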